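\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sI}{\mathsf I}
\newcommand{\sS}{\mathsf S}
\newcommand{\CM}{\mathbb{CM}}
\newcommand{\MM}{\mathbb{MM}}
\newcommand{\NCCR}{\mathbb{NCCR}}
\newcommand{\RG}{\mathrm R\Gamma_{\mm}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lk}{Lk}

\title[Toric NCCRs in arbitrary dimension]{A local criterion and an algorithm for toric noncommutative crepant resolutions in arbitrary dimension}
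\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an algorithm that lists the toric noncommutative crepant resolutions of any toric singularity, with no restriction on the dimension and no Gorenstein hypothesis. It rests on a higher dimensional counterpart of the correspondence with consistent dimer models: these resolutions come precisely from the connected periodic simplicial complexes that obey a local rule, which depends only on the face lattice of the cone. We also show that every rank 1 Cohen-Macaulay module lies in an explicit box, whose size is of the optimal order.
\end{abstract}
\maketitle

\section{Introduction}

A noncommutative crepant resolution (NCCR) of a normal singularity with coordinate ring $R$, in the sense of Van den Bergh \cite{VdB}, is a homologically homogeneous algebra $\End_R(T)$ with $T$ reflexive. It is called toric when $R$ is toric and $T$ is a sum of rank 1 modules. For Gorenstein toric singularities of dimension 3 the toric NCCRs are the Jacobi algebras of consistent dimer models \cite{Bro,BocC,BocQ}, and Bocklandt gave an algorithm that lists all of them \cite[Theorem 7.1]{Boc}.

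That algorithm uses its hypotheses in two places. It builds the rank 1 Cohen-Macaulay modules by adding one ray at a time, which is not exhaustive in higher dimensions. There are always finitely many such modules \cite{BG}, but finding a bound for them is left open in \cite[\S 9.2]{Boc}. It then recognizes the NCCRs as the toric modifying modules with the most summands. This needs at least one toric NCCR to exist, which can already fail in dimension 4 \cite[Example 10.1]{SVdB}.

Beyond dimension 3, classifications are known in special cases. Tomonaga \cite{Tom} classified the toric NCCRs of Gorenstein toric singularities whose class group has rank 1, and attached analogues of dimer quivers to them. Malter \cite{Mal} gave a criterion for sums of conic modules, in terms of repeated splicing of complexes. Craw and Quintero V\'elez \cite{CQV} extended algebraic consistency, a global condition on the ideal of relations, to all dimensions.

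In this paper we remove both hypotheses from Bocklandt's theorem. Let the cone have dimension $d$ and $k$ rays, and let $\Delta$ be the largest absolute value of a determinant of $d$ ray generators. We first show that every rank 1 Cohen-Macaulay module is given by a divisor with coefficients in $\{0,\dots,d\Delta-1\}$ (Theorem \ref{box}). Our main structural result, Theorem \ref{local}, characterizes all toric NCCRs by a consistency condition on a labelled simplicial complex. Apart from connectedness, the condition only involves the immediate neighbours of each vertex. Both the Cohen-Macaulay property and the finiteness of the global dimension follow from it.

These results give an algorithm for every toric singularity (Theorem \ref{effective}). For fixed $k$ it lists the toric NCCRs in time $2^{O(\Delta)}$, and in every dimension $d\ge3$ there are examples where the list has this size. Because consistency is local, the existence of a toric NCCR can even be decided in subexponential time (Theorem \ref{fast}). We finish with examples and with the questions that the algorithm does not answer.

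\section{Preliminaries}

\subsection{Toric geometry}
Let $N$ be a lattice of rank $d\ge2$ with dual $M$. Let $\sigma\subset N\otimes\R$ be a strongly convex rational cone of dimension $d$, with primitive ray generators $v_1,\dots,v_k$. We identify $M$ with a subgroup of $\Z^k$ by $m\mapsto(\langle m,v_i\rangle)_i$.

We order $\Z^k$ componentwise, and $a<c$ means $a\le c$ and $a\neq c$. We write $[k]=\{1,\dots,k\}$ and $|a|=\sum a_i$. The indicator vector of $I\subset[k]$ is $e_I$, and $\one=e_{[k]}$. For $a\in\Z^k$ put
\[
L_a=\operatorname{Span}_\C\{z^m\mid m\in M,\ m+a\ge0\}\subset\C[M].
\]
This is the module $T(-a)$ of \cite{Boc}. The toric singularity is $R=L_0$, and $\mm$ is its maximal monomial ideal. Every rank 1 reflexive module is isomorphic to some $L_a$. The submodule $L_a\subset\C[M]$ determines $a$, and $L_a\cong L_c$ if and only if $a-c\in M$. We have $\Hom_R(L_a,L_c)=L_{c-a}$, and the canonical module is $\omega_R\cong L_{-\one}$.

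Let $\Pi$ be a cross section of $\sigma$. It is a polytope of dimension $d-1$ with vertex set $[k]$. We identify its faces, including $\emptyset$ and $\Pi$, with their sets of vertices. For a facet $F$, let $w_F\ge0$ be the primitive element of $M$ whose coordinates vanish exactly on $F$. For $S\subset[k]$, let $\Pi_S$ be the complex of all faces contained in $S$. A simplicial or polyhedral complex is \emph{acyclic} if its reduced homology over $\C$ vanishes. The empty complex is not acyclic, since it has homology in degree $-1$.

\begin{theorem}[Bruns-Herzog {\cite[\S 6.2]{BH}}, Perling \cite{Per}]\label{loccoh}
The degree $m$ part of $H^j_\mm(L_a)$ is $\tilde H_{d-1-j}(\Pi_S)$, where $S=\{i\mid a_i+m_i\ge0\}$, and this is natural in $a$. In particular $L_a$ is (maximal) Cohen-Macaulay if and only if $\Pi_S$ is acyclic for every nonempty $S$ of this form.
\end{theorem}

We abbreviate Cohen-Macaulay to CM. We put $\Delta=\max|\det(v_{i_1},\dots,v_{i_d})|$. The ring $R$ is \emph{$\Q$-Gorenstein} if $t\one\in M$ for some integer $t>0$. In that case $V$ denotes the normalized volume of the convex hull of $0,v_1,\dots,v_k$, so that $\Delta\le V\le\binom kd\Delta$.

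\subsection{Noncommutative crepant resolutions}
A nonzero reflexive module $T$ is \emph{modifying} if $\End_R(T)$ is CM over $R$. We use the following standard description of NCCRs.

\begin{theorem}[see {\cite[Theorem 2.3]{StV}, \cite[Proposition 2.17]{IW}}]\label{nccr}
The algebra $\Lambda=\End_R(T)$ is an NCCR if and only if it is CM over $R$ and has global dimension $d$. In that case every finitely generated left or right $\Lambda$-module that is CM over $R$ is projective.
\end{theorem}

\subsection{Toric algebras and posets}\label{posets}
A \emph{periodic set} is a nonempty subset $A\subset\Z^k$ that is a finite union of cosets of $M$. Choose representatives $a^1,\dots,a^n$ of these cosets and put
\[
T_A=L_{a^1}\oplus\dots\oplus L_{a^n},\qquad \Lambda_A=\End_R(T_A).
\]
After removing repeated summands every toric NCCR has this form. Translating $A$ does not change $\Lambda_A$, so one may assume $0\in A$.

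An $M$-graded left $\Lambda_A$-module $W$ is the same thing as a \emph{representation} of the poset $A$, that is, a covariant functor to vector spaces. The space $W(a^j+m)$ is the degree $m$ part of $W$ at the $j$th idempotent, and $z^m\in R$ acts by the maps $W(a)\to W(a+m)$. Graded right modules are contravariant functors. By $\Ext$ and $\Tor$ we mean the degree zero parts of the graded groups.

For $b\in\Z^k$ and $J\subset[k]$ we define representations that are $\C$ on the following subsets of $A$ and zero elsewhere, with identity maps wherever possible:
\[
\sP_b:\{a\ge b\},\qquad \sP_b^J:\{a_i\ge b_i\text{ for all }i\in J\},\qquad \sI_b:\{a\le b\}.
\]
Similarly $\sQ_b$ is the right module supported on $\{a\le b\}$. Thus $\sP_b=\Hom_R(L_b,T_A)$ and $\sQ_b=\Hom_R(T_A,L_b)$. We note that
\begin{equation}\label{invert}
z^{w_F}\text{ acts bijectively on }\sP_b^J\text{ if $J$ is contained in the facet $F$.}
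\end{equation}

For $b\in A$, let $\sS_b$ and $\sS_b'$ be the simple left and right modules supported at $b$. Their projective covers are $\sP_b$ and $\sQ_b$, and the injective hull of $\sS_b$ is $\sI_b$. Giving the inclusion $L_a\subset L_c$ degree $|c-a|$ makes $\Lambda_A$ nonnegatively graded, with degree zero part $\C^n$. Hence minimal projective resolutions exist, and the global dimension is the largest projective dimension of the $\sS_b$, or equally of the $\sS'_b$.

\begin{lemma}\label{AS}
Suppose that $\Lambda_A$ is CM and $A+\one=A$. For $b,c\in A$ the space $\Ext^j(\sS_c,\sP_b)$ is $\C$ if $j=d$ and $b=c+\one$, and zero otherwise.
\end{lemma}
\begin{proof}
As $\mm$ kills $\sS_c$, we may replace $\sP_b$ by $\RG\sP_b$. By Theorem \ref{loccoh} this is $\sI_{b-\one}[-d]$, and $\sI_{b-\one}$ is the injective hull of $\sS_{b-\one}$.
\end{proof}

\section{Bounds for rank 1 Cohen-Macaulay modules}

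\subsection{A box that contains all of them}
The following theorem makes the finiteness result of Bruns and Gubeladze \cite{BG} effective. Its proof adapts the classical trace argument by which differents and Jacobians annihilate cohomology, for which see \cite{IT}.

\begin{theorem}\label{box}
Let $u^1,\dots,u^d\in M$ be linearly independent with $u^j\ge0$, and put $u=u^1+\dots+u^d$. Every rank 1 CM module is isomorphic to some $L_c$ with
\[
0\le c\le u-\one.
\]
In particular one can take $c\in\{0,\dots,d\Delta-1\}^k$.
\end{theorem}
\begin{proof}
Grade $R$ by $\deg z^m=|m|$. Take a homogeneous system of parameters $g_1,\dots,g_d$ whose degrees exceed all the $|u^j|$, and put $f_j=z^{u^j}+g_j$. The top degree forms of the $f_j$ are the $g_j$, so $R$ is finite over the polynomial ring $R_0=\C[f_1,\dots,f_d]$. Let $\Omega$ be the invariant volume form of the torus and write $df_1\wedge\dots\wedge df_d=\delta\,\Omega$. The lowest degree term of $\delta$ is a nonzero multiple of $z^u$, because the $u^j$ are linearly independent.

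Let $\Tr$ be the trace from the fraction field of $R$ to that of $R_0$. For a fractional ideal $L$ we have $\Hom_{R_0}(L,R_0)\cong L^\dagger:=\{s\mid\Tr(sL)\subset R_0\}$. The ramification formula says that $R^\dagger\,df_1\wedge\dots\wedge df_d=\omega_R=L_{-\one}\Omega$. Therefore
\[
L_a^\dagger=\{s\mid sL_a\subset R^\dagger\}=\delta^{-1}L_{-\one-a}.
\]

If $L_a$ is CM, it is projective over $R_0$. So there are $t_\alpha\in L_a$ and $s_\alpha\in L_a^\dagger$ with $y=\sum\Tr(s_\alpha y)t_\alpha$ for all $y$ in the fraction field. Computing the trace of multiplication by $y$ with this formula gives $\Tr(y)=\Tr(y\sum s_\alpha t_\alpha)$ for all $y$. Hence $\sum s_\alpha t_\alpha=1$, and $\delta\in L_a\cdot L_{-\one-a}$.

This product is spanned by monomials, so it contains $z^u$. That is, there is $m\in M$ with $m+a\ge0$ and $(u-m)-\one-a\ge0$. Take $c=a+m$.

For the last claim choose the $u^j$ among the $w_F$. For $d-1$ linearly independent generators in $F$, the functional $\det(v_{i_1},\dots,v_{i_{d-1}},-)$ is a nonzero integer multiple of $w_F$. So the coordinates of $w_F$ are at most $\Delta$.
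\end{proof}

\subsection{The number of summands}
Van den Bergh \cite[Conjecture 3.8]{VdB2} predicted that NCCRs of Gorenstein toric singularities have $V$ summands. For our running times the following inequality is enough.

\begin{lemma}\label{count}
If $R$ is $\Q$-Gorenstein and $\Lambda_A$ is CM, then $|A/M|\le V$.
\end{lemma}
\begin{proof}
We use induction on $d$, starting from $d=1$, where both sides are $1$. Write $|_F$ for the projection to $\Z^F$. If $F$ is a facet, then $A|_F$ is a periodic set for the cone over $F$, whose lattice is $M|_F$. Its algebra is CM: apply Theorem \ref{loccoh} in the degrees $m-tw_F$ with $t\gg0$. So $A|_F$ consists of at most $V_F$ cosets, where $V_F$ is the normalized volume for that cone. Put $h_F=\langle w_F,v_1\rangle$. Cutting the convex hull of $0,v_1,\dots,v_k$ into pyramids with apex $v_1$ gives $V=\sum h_FV_F$, summed over the facets $F\not\ni1$.

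Let $M_0=\{m\in M\mid m_1=0\}$. As $v_1$ is primitive, we can choose the representatives $a^1,\dots,a^n$ with first coordinate $0$. Let $U_t\subset M_0\cong\Z^{d-1}$ be the cube $\{1,\dots,t\}^{d-1}$ and put $A_t=\bigcup_j(a^j+U_t)$.

For each face $F$ let $Z_F$ be the matrix indexed by $A_t$ whose $(a,c)$ entry is $1$ if $a|_F\ge c|_F$ and $0$ otherwise. For $a,c\in A_t$ the set $S=\{i\mid a_i\ge c_i\}$ contains $1$, so $\Pi_S$ is acyclic. Taking Euler characteristics gives $\sum_F(-1)^{\dim F}Z_F=0$. The matrix $Z_\Pi$ is unitriangular, and $Z_F$ has at most $\#(A_t|_F)$ different rows. Hence
\[
nt^{d-1}\le\sum_{F\ne\Pi}\#(A_t|_F).
\]

If $F$ is a facet with $1\notin F$, then $M_0$ embeds in $M|_F$ with index $h_F$. So $A_t|_F$ meets at most $h_FV_F$ cosets of $M_0|_F$, each in at most $t^{d-1}+O(t^{d-2})$ points. For all other $F\neq\Pi$ the map $M_0\to\Z^F$ has a nonzero kernel, so $\#(A_t|_F)=O(t^{d-2})$. Now let $t\to\infty$.
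\end{proof}

\section{Labelled complexes and consistency}

\subsection{The consistency condition}
Call a chain $a_0<\dots<a_r$ in $\Z^k$ \emph{short} if $a_r\le a_0+\one$.

\begin{definition}
A \emph{labelled complex} is a nonempty simplicial complex $X$ with an action of $M$ that has finitely many orbits of simplices, together with a map $f:X_0\to\Z^k$ on its vertices. We require that $f(x+m)=f(x)+m$, and that $f$ maps the vertices of each simplex bijectively onto a short chain.
\end{definition}

We always write a simplex as $[x_0,\dots,x_r]$ with $f(x_0)<\dots<f(x_r)$. The \emph{label} of an edge $[x,y]$ is the nonempty set $I$ with $f(y)-f(x)=e_I$. For a vertex $x$ and a set $J\subset[k]$, we define the part of the incoming link of $x$ that avoids $J$:
\[
\Lk_x(J)=\{[x_0,\dots,x_r]\mid [x_0,\dots,x_r,x]\in X,\text{ the label of $[x_0,x]$ is disjoint from }J\}.
\]

\begin{definition}
A labelled complex is \emph{consistent} if it is connected and satisfies the following conditions.
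\begin{itemize}
\item[C0] Every vertex $x$ lies on an edge $[x,y]$ with label $[k]$.
\item[C1] For every label $I\neq[k]$, the complex $\Pi_{[k]\setminus I}$ of faces that avoid $I$ is acyclic.
\item[C2] For every vertex $x$ and every subset $J$ of a facet, including $J=\emptyset$, the complex $\Lk_x(J)$ is acyclic.
\end{itemize}
\end{definition}

A periodic set $A$ gives a labelled complex $X_A$, whose simplices are all short chains in $A$. In this case $\Lk_a(J)$ is the order complex of the poset of nonempty sets $I$ with $a-e_I\in A$ and $I\cap J=\emptyset$. So C0--C2 at $a$ depend only on the face lattice of $\Pi$ and on the points of $A$ between $a-\one$ and $a+\one$.

\begin{theorem}\label{local}
Let $R$ be any toric singularity and $A$ a periodic set. The following are equivalent.
\begin{enumerate}
\item $\Lambda_A$ is an NCCR of $R$.
\item $X_A$ is consistent.
\item $A=f(X_0)$ for some consistent labelled complex $X$.
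\end{enumerate}
If they hold, then $R$ is $\Q$-Gorenstein. Moreover every consistent labelled complex is acyclic, and its map $f$ is injective.
\end{theorem}

\begin{remark}
For a consistent dimer model, the label of an arrow is the set of extremal perfect matchings that contain it \cite[\S 7.4]{Boc}, and C1 says that labels are cyclic intervals. Our condition is thus in the spirit of Gulotta's properly ordered dimers \cite{Gul}. The passage from local to global was also suggested by the enveloping functions of Burago and Ivanov \cite{BI}. We use neither in the proof. That a ring with an NCCR is $\Q$-Gorenstein is known in general \cite{DITW}.
\end{remark}

The implication (2)$\Rightarrow$(3) is trivial. The rest of this section proves the other claims.

\subsection{Chains with coefficients}
Let $X$ be a labelled complex and $A=f(X_0)$. For a bounded chain complex $W$ of representations of $A$ put
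\[
C(W)=\bigoplus_{[x_0,\dots,x_r]\in X}W(f(x_0))\,[x_0,\dots,x_r].
\]
The element $e[x_0,\dots,x_r]$ has degree $\deg e+r$, and
\[
\partial(e[x_0,\dots,x_r])=(\partial e)[x_0,\dots,x_r]+(-1)^{\deg e}\sum_{j=0}^r(-1)^je[x_0,\dots,\widehat{x_j},\dots,x_r].
\]
In the term $j=0$ we map $e$ to $W(f(x_1))$, and for $r=0$ the sum is omitted.

Filter $C(W)$ by the value of $|f(x_r)|$. The associated graded complex is $\bigoplus_xK_x(W)$, where $K_x(W)$ is spanned by the terms with last vertex $x$ and its differential omits the term $j=r$.

Let $F\subset[k]$. The complex $K_x(\sP_b^F)$ is zero unless $f(x)_i\ge b_i$ for all $i\in F$. In that case $f(x)-e_I$ satisfies the same inequalities exactly when $I$ avoids $J=\{i\in F\mid f(x)_i=b_i\}$. So
\begin{equation}\label{link}
K_x(\sP_b^F)\text{ is the augmented chain complex of }\Lk_x(J),\text{ shifted by one.}
\end{equation}

\subsection{From NCCRs to consistent complexes}
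\begin{proof}[Proof of (1)$\Rightarrow$(2)]
For $b\in A$, the right module $\sQ_{b-\one}=\Hom_R(\sP_b,\omega_R)$ is CM. By Theorem \ref{nccr} it is projective. Comparing ranks over $R$ shows that it is a single $\sQ_c$ with $c\in A$. Then $L_{b-\one-a}=L_{c-a}$ for $a\in A$, so $b-\one=c\in A$. As $A/M$ is finite we get $A+\one=A$, which gives C0.

If $I\ne[k]$ is a label, then $L_{-e_I}$ is isomorphic to a summand of $\Lambda_A$ and so is CM. Theorem \ref{loccoh} in degree $0$ gives C1.

By Lemma \ref{AS}, the functor $\Hom_{\Lambda_A}(-,\Lambda_A)$ turns the minimal projective resolution of $\sS_c$ into that of $\sS'_{c+\one}$, replacing each $\sP_a$ by $\sQ_a$. The first resolution only involves $a\ge c$, and the second only $a\le c+\one$. Hence
\begin{equation}\label{short}
\Tor_*(\sS'_a,\sS_c)=0\quad\text{unless }c\le a\le c+\one.
\end{equation}
If $c<a$ and no element of $A$ lies strictly between them, then $\Tor_1(\sS_a',\sS_c)\ne0$, so $[c,a]$ is an edge of $X_A$. Thus comparable elements are joined by a path. Any two elements of $A$ have a common upper bound in $A$, so $X_A$ is connected.

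For a representation $W$, define $\bar K_a(W)$ like $K_a(W)$, but using all chains in $A$ that end in $a$. This is the bar complex, and it computes $\Tor_*(\sS'_a,W)$. Filter $\bar K_a(W)/K_a(W)$ by $|a-c|$, where $c$ is the first element of the chain. The graded pieces are sums of complexes $W(c)\otimes\bar K_a(\sS_c)$ with $a\not\le c+\one$, which are exact by \eqref{short}. So $K_a(W)$ computes $\Tor_*(\sS'_a,W)$ too.

Take $W=\sP_a^J$ with $J$ inside a facet $F$. The central element $z^{w_F}$ kills $\sS_a'$, and by \eqref{invert} it acts bijectively on $W$. So the graded Tor groups vanish, and \eqref{link} gives C2.
\end{proof}

\subsection{From consistent complexes to NCCRs}
Now let $X$ be consistent and $A=f(X_0)$. By C0 we have $A+\one\subset A$. Since $A/M$ is finite, it follows that $A+\one=A$ and that $t\one\in M$ for some $t>0$. In particular $R$ is $\Q$-Gorenstein.

Fix $b\in A$, and let $X_{\ge b}$ be the full subcomplex on the vertices with $f(x)\ge b$. Its chain complex is $C(\sP_b)$.

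\begin{lemma}\label{conn}
The complex $X_{\ge b}$ is connected.
\end{lemma}
\begin{proof}
There are finitely many orbits of vertices, so there is an $\ell$ such that every vertex $x$ is joined to $x+t\one$ by a path of length at most $\ell$. Take $x,y\in X_{\ge b}$. By following edges with label $[k]$ we may assume $f(x),f(y)\ge b+\ell\one$. Then $x$ is joined inside $X_{\ge b}$ to $x+jt\one$ for all $j\ge0$, and likewise for $y$. For large $j$, the translate by $jt\one$ of a fixed path from $x$ to $y$ lies in $X_{\ge b}$.
\end{proof}

We compare $\sP_b$ with a complex built from the boundary of $\Pi$. Put
\[
D_b=\bigoplus_{F\ne\Pi}\sP_b^F,
\]
where $F$ runs over the faces and the differential is the cellular boundary. We place $\sP_b^F$ in homological degree $\dim F-(d-2)$. So the facets have degree $0$ and the empty face has degree $1-d$.

With $S=\{i\mid a_i\ge b_i\}$, the complex $D_b(a)$ is the shifted augmented chain complex of $\Pi_S\cap\partial\Pi$. Define a subcomplex $E_b\subset D_b$ by $E_b(a)=D_b(a)$ if $S\ne\emptyset$, and $E_b(a)=0$ otherwise. Then
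\begin{equation}\label{quot}
D_b/E_b=\sI_{b-\one},\text{ placed in homological degree }1-d.
\end{equation}
The fundamental cycle $\xi$ of the sphere $\partial\Pi$ defines a chain map $\iota:\sP_b\to E_b$ with $1\mapsto\xi$.

\begin{lemma}\label{exact}
If $f(x)>b$, then $K_x(E_b)$ is exact. If $f(x)=b$, then its homology is one-dimensional and spanned by $\xi[x]$.
\end{lemma}
\begin{proof}
By \eqref{link} and C2, the complex $K_x(\sP_b^F)$ is exact for every face $F\ne\Pi$. Hence $K_x(D_b)$ is exact. If $f(x)>b$, then every $a\ge f(x)-\one$ has a coordinate with $a_i\ge b_i$, so $K_x(E_b)=K_x(D_b)$.

Let $f(x)=b$, and let $I$ be the label of an edge that ends in $x$. The complex $E_b(b-e_I)$ is zero if $I=[k]$, and otherwise it is exact by C1. Filtering by the dimension of the simplex shows that $E_b(b)[x]\to K_x(E_b)$ is a quasi-isomorphism. Finally $E_b(b)$ computes the reduced homology of $\partial\Pi$.
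\end{proof}

\begin{lemma}\label{thom}
There is only one vertex with $f(x)=b$. Moreover there is a chain map $\theta:C(E_b)\to\C$, with $\C$ in degree $0$, such that
\begin{itemize}
\item $\theta$ vanishes on all terms whose last vertex is not in $X_{\ge b}$,
\item $\theta(\xi[x])=1$ for every vertex $x$ of $X_{\ge b}$.
\end{itemize}
\end{lemma}
\begin{proof}
The terms whose last vertex is not in $X_{\ge b}$ span a subcomplex of $C(E_b)$. Let $C^+$ be the quotient. It is filtered by $|f(x_r)-b|=0,1,2,\dots$, and its graded pieces are the $K_x(E_b)$ with $f(x)\ge b$. By Lemma \ref{exact}, the classes of the $\xi[x]$ with $f(x)=b$ form a basis of the homology of $C^+$.

On the other hand $\partial(\xi[x,y])=\xi[y]-\xi[x]$ for every edge of $X_{\ge b}$. By Lemma \ref{conn}, all the $\xi[x]$ with $x\in X_{\ge b}$ are homologous. So the basis has just one element. Take for $\theta$ a cocycle on $C^+$ that has value $1$ on it.
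\end{proof}

As $b$ was arbitrary, $f$ is injective, and from now on we identify $X_0$ with $A$. The next step is the heart of the proof.

\begin{lemma}\label{retract}
For $a>b$ the complex $K_a(\sP_b)$ is exact. For every $c\in A$ with $c\ge b$, the full subcomplex $X_{[b,c]}$ on $\{a\mid b\le a\le c\}$ is acyclic.
\end{lemma}
\begin{proof}
Consider the cap product with $\theta$:
\[
\Theta(e[x_0,\dots,x_r])=\sum_{j=0}^r\theta(e[x_0,\dots,x_j])\,[x_j,\dots,x_r].
\]
It is the Alexander-Whitney map $C(E_b)\to C(E_b)\otimes C_*(X)$ followed by $\theta\otimes\mathrm{id}$, so it is a chain map. A nonzero term has $x_j\ge b$, so the image lies in $C(\sP_b)$. As $\Theta$ preserves the last vertex, it induces chain maps $K_a(E_b)\to K_a(\sP_b)$.

Let $x_0\ge b$. The element $\xi[x_0,\dots,x_j]$ has degree $j$, so $\theta$ kills it for $j>0$ and sends it to $1$ for $j=0$. Hence $\Theta\circ C(\iota)$ is the identity. Thus $K_a(\sP_b)$ is a direct summand of $K_a(E_b)$, which is exact for $a>b$.

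The chain complex of $X_{[b,c]}$ has a finite filtration whose pieces are the $K_a(\sP_b)$ with $b\le a\le c$. Since $K_b(\sP_b)=\C$, the second claim follows.
\end{proof}

The complex $X$ is the increasing union of the $X_{[b-j\one,b+j\one]}$, so it is acyclic as well.

\begin{proof}[Proof of (3)$\Rightarrow$(1)]
For $a\in A$ form the complex of projective right modules $\bigoplus\sQ_{x_0}$, summed over the simplices $[x_0,\dots,x_r]$ with $x_r=a$, with the differential of $K_a$. Its value at $b$ is $K_a(\sP_b)$. By Lemma \ref{retract} it is a resolution of $\sS_a'$, and its length is at most $k$. So $\Lambda_A$ has finite global dimension.

For a bounded complex $W$ and $c\in A$, let $B(W)(c)\subset C(W)$ be spanned by the terms with $x_r\le c$. This defines a complex of representations $B(W)$. It has an augmentation $B(W)\to W$, which sends $e[x]$ to the image of $e$ in $W(c)$ and kills the terms with $r>0$.

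We claim that the augmentation is a quasi-isomorphism. At $c$ it is obtained by tensoring $W$ with the augmented complex of right modules
\[
\bigoplus_{[x_0,\dots,x_r],\ x_r\le c}\sQ_{x_0}\longrightarrow\sQ_c.
\]
The value of the latter at $b$ is the augmented chain complex of $X_{[b,c]}$ if $b\le c$, and zero otherwise. So it is a bounded exact complex of projectives. It is therefore split exact, which proves the claim.

The map $\theta$ vanishes on $B(E_b)(c)$ unless $c\ge b$, so it defines a map of complexes of representations $B(E_b)\to\sP_b$. Its composition with $B(\iota)$ is the augmentation $B(\sP_b)\to\sP_b$. Hence $\sP_b$ is a direct summand of $E_b$ in the derived category of $R$-modules.

By \eqref{invert} we have $\RG D_b=0$. The module $\sI_{b-\one}$ is $\mm$-torsion, so \eqref{quot} gives $\RG E_b\cong\sI_{b-\one}[-d]$. It follows that $H^j_\mm(\sP_b)=0$ for $j\ne d$. This holds for all $b\in A$, so $\Lambda_A$ is CM.

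Each $\sS_c$ has finite projective dimension, and by Lemma \ref{AS} this dimension is $d$. So $\Lambda_A$ is an NCCR by Theorem \ref{nccr}.
\end{proof}

\section{The algorithm in arbitrary dimension}

We compute in the class group $G=\Z^k/M$, using the Hermite normal form of $M$. This normal form is found in time polynomial in the input, and we leave that step out of the running times. A nonempty finite subset $B\subset G$ stands for the periodic set $A$ with $A/M=B$. There are three steps.
\begin{itemize}
\item[Step 1] Find the set $\CM\subset G$ of classes of CM modules.
\item[Step 2] Find the list $\MM$ of inclusion-maximal sets $B\subset\CM$ with $0\in B$ and $B-B\subset\CM$.
\item[Step 3] Find the list $\NCCR$ of finite sets $B\ni0$ for which $X_A$ is consistent.
\end{itemize}
Step 2 is a search for maximal cliques in a finite graph. Step 3 does not need the output of the other two.

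\subsection{Generating the Cohen-Macaulays}
List the nonempty $S\subset[k]$ for which $\Pi_S$ is not acyclic. Keep a vector $c\in\{0,\dots,d\Delta-1\}^k$ if for none of these $S$ there is an $m\in M$ with
\[
c_i+m_i\ge0\ \ (i\in S),\qquad c_i+m_i\le-1\ \ (i\notin S).
\]
Each test is an integer program in $d$ variables, which for fixed $d$ takes polynomial time \cite{Len}.

\subsection{Finding the consistent complexes}
If $R$ is not $\Q$-Gorenstein, return the empty list. Otherwise grow sets $B$ from $\{0\}$ by breadth first search. When an element $a$ is processed, decide for each nonempty $I\subset[k]$ whether to add $a+e_I$. Follow all choices that keep $|B|\le V$.

For each resulting set, check C0--C2 at its elements. To test whether $X_A$ is connected, take a spanning tree in the finite connected graph formed by the edges of $X_A$ modulo $M$. Every other edge closes a cycle, whose lift has a displacement in $M$. The complex $X_A$ is connected if and only if these displacements generate $M$.

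The arrows of the quiver of $\Lambda_A$ are the orbits of the edges $[a,c]$ with no element of $A$ strictly between $a$ and $c$. The quiver embeds in the torus $(M\otimes\R)/M$ so that the relations are the homotopy relations. This is the first construction of \cite[\S 6]{Boc}, which works in every dimension.

\subsection{Effectiveness of the algorithm}
\begin{theorem}\label{effective}
For every toric singularity $R$ the algorithm terminates, and its output is as follows.
\begin{enumerate}
\item $\CM$ consists of the classes of all rank 1 CM modules.
\item $\MM$ consists of the basic modules that are maximal among the modifying sums of rank 1 modules and have $R$ as a summand.
\item $\NCCR$ consists of all basic sums of rank 1 modules that have $R$ as a summand and give an NCCR. Up to Morita equivalence, every toric NCCR occurs.
\end{enumerate}
For fixed $k$, Step 1 takes time polynomial in $\Delta$, and in the $\Q$-Gorenstein case Step 3 takes time $2^{(k+2)V}V^{O(1)}$.
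\end{theorem}
\begin{proof}
Part (1) and its running time follow from Theorems \ref{loccoh} and \ref{box}. Part (2) follows from (1) and $\Hom_R(L_a,L_c)=L_{c-a}$.

By Theorem \ref{local}, every set returned in Step 3 gives an NCCR. Conversely let $\Lambda_A$ be an NCCR with $0\in A$. Then $X_A$ is consistent, $t\one\in M$ for some $t>0$, and $|B|\le V$ by Lemma \ref{count}. An edge $[a,c]$ can be reversed modulo $M$ by the steps $c\le a+\one\le\dots\le a+t\one$, each of which is an edge or an equality. Since $X_A$ is connected, every element of $B$ can be reached from $0$ inside $B$ by adding vectors $e_I$. So the search finds $B$.

A run of the search is encoded by a binary word of length $2^kV$ with at most $V$ ones. There are at most $(2^ke)^V\le2^{(k+2)V}$ such words. For fixed $k$, each of them is processed in time polynomial in $V$.
\end{proof}

\subsection{A faster search}
The list $\NCCR$ can be exponentially long, as we will see below. Still, the locality of C0--C2 lets us find each entry in subexponential time. We use the standard technique of ball growing \cite{Awe}.

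\begin{theorem}\label{fast}
Fix $k$, and let $R$ be $\Q$-Gorenstein with $V\ge2$. One can decide whether $R$ has a toric NCCR in time
\[
\exp\bigl(O(V^{k/(k+1)}\log^kV)\bigr).
\]
One can also produce the list $\NCCR$ with at most this delay between consecutive entries.
\end{theorem}
\begin{proof}
Give $G$ the metric induced by the maximum norm. By the previous proof, every $B\in\NCCR$ lies in the ball $H$ of radius $V$ around $0$, which has $V^{O(1)}$ elements. It is enough to decide in the stated time whether some $B\in\NCCR$ contains a given subset of $H$ and avoids another one. Backtracking over the elements of $H$ then lists all solutions.

We first show that every $B\in\NCCR$ can be cut into small pieces. Put $r=\lceil V^{1/(k+1)}\rceil$ and $H_1=H\setminus\{0\}$. As long as $B$ meets $H_j$, pick $g_j\in B\cap H_j$, and let $n(\rho)$ count the points of $B\cap H_j$ within distance $\rho$ of $g_j$. Since $1\le n(\rho)\le V$, there is an integer $\rho_j=O(r\log V)$ with $n(\rho_j+2)\le(1+\frac1r)n(\rho_j)$. Let the \emph{core} $C_j$ be the set of points of $H_j$ within distance $\rho_j$ of $g_j$. Let $H_{j+1}$ be the set of points of $H_j$ at distance more than $\rho_j+2$ from $g_j$.

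Different cores are at distance at least $3$, and each has $O((r\log V)^k)$ elements. The set $Y=B\setminus\bigcup C_j$ contains $0$ and has at most $1+V/r$ elements. As $B$ is connected, every core is adjacent to a point of $Y$. No point is adjacent to two cores, so there are at most $|Y|$ cores. We can therefore run through all candidates for $Y$ and the pairs $(g_j,\rho_j)$ in $V^{O(V/r)}$ steps.

Fix a candidate. We look for sets $B_j\subset C_j$ such that $Y\cup\bigcup B_j$ is a solution. Conditions C0--C2 at a point involve only $Y$ and at most one $B_j$. The same is true of each prescribed inclusion or exclusion, and of the requirement that every point of $B_j$ is joined to $Y$ by a path in $Y\cup B_j$. We list the admissible $B_j$ for each core separately, in time $\exp(O((r\log V)^k))$.

It remains to make $X_A$ connected. Let $\tilde Y\subset\Z^k$ be the preimage of $Y$. Paths in the preimage of $Y\cup B_1\cup\dots\cup B_j$ define an $M$-invariant equivalence relation on $\tilde Y$. It is determined by $B_j$ and the relation for $j-1$, and we need the last relation to have a single class.

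Such a relation is described by a partition of $Y$ together with, for each block, mutually equivalent lifts of its points and the stabilizer in $M$ of their class. Using a spanning tree, the lifts and the generators of the stabilizer can be taken of norm $V^{O(1)}$. There are only $V^{O(1)}$ subgroups with such generators, because their Hermite normal forms have entries of size $V^{O(1)}$. So there are $V^{O(|Y|)}$ possible relations, and we compute the set of attainable ones for $j=1,2,\dots$ in turn. Multiplying the three costs gives the stated bound.
\end{proof}

\section{Examples}

\subsection{Rectangles}\label{rect}
Take $v_1,\dots,v_4=(0,0,1),(g,0,1),(g,1,1),(0,1,1)$, so that $\Delta=g$ and $V=2g$. The map $\pi(a)=(a_2-a_1,a_3-a_4)$ identifies $G$ with $\Z^2/\Z(g,g)$.

Consider a staircase in $\Z^2$ with steps $(1,0)$ and $(0,1)$ that passes through the origin and has period $(g,g)$. Let $A$ be its preimage under $\pi$. The corresponding NCCRs are known from the theory of $cA_n$ singularities \cite{IW2}. We check them with Theorem \ref{local}.

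The sets $12$, $34$ and $1234$ are labels at every vertex, and $e_{12},e_{34}$ generate $\ker\pi$. So $X_A$ is connected and C0 holds. The sets $13$ and $24$ are never labels, because no two points of a staircase differ by $(1,-1)$. This is C1. For C2 there are three cases.
\begin{itemize}
\item If $J=\emptyset$, $12$ or $34$, the complement of $J$ is the largest label that avoids $J$.
\item If $J=14$, exactly one of $2$ and $3$ is an incoming label, and it is the smallest label that avoids $J$. The case $J=23$ is symmetric.
\item If $J=1$ and the incoming step of the staircase is horizontal, then $234$ is the largest label that avoids $J$. If that step is vertical, the labels that avoid $J$ form a part of the path $23\supset3\subset34\supset4$ that contains the two middle terms. The other singletons are symmetric.
\end{itemize}

So $\NCCR$ has at least $\binom{2g}{g}\ge2^V/(V+1)$ entries. At most $V$ of them are translates of any given one.

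For Theorem \ref{box} take $u^1=(1,1,0,0)$, $u^2=(0,0,1,1)$ and $u^3=(0,g,g,0)$. The box consists of the vectors $(0,c_2,c_3,0)$ with $0\le c_2,c_3\le g$. Each point $(c_2,c_3)$ lies on one of our staircases, so here the box gives exactly the CM classes. Every representative $a$ of the CM class $(g,0)$ satisfies $a_2-a_1-a_3+a_4=g$, so it has a coordinate of absolute value at least $\Delta/4$.

Passing to $R[x_1,\dots,x_{d-3}]$ changes none of $G$, $\Delta$, $V$, $\CM$ and $\NCCR$. So in every dimension $d\ge3$, the linear dependence on $\Delta$ in Theorem \ref{box} and the exponential dependence on $V$ in Theorem \ref{effective} cannot be improved.

\subsection{Independence of the conditions}
For $g=1$ we get the conifold, with $G\cong\Z$ and variables of weights $\pm1$. For $B=\{0\}$ the complex $X_A$ is connected and satisfies C0 and C1. It fails C2, because the labels that avoid $1$ are $23$ and $34$, and these are incomparable. For $B=\{-1,0,1\}$ it is connected and satisfies C0 and C2. It fails C1, because $13$ is a label. So neither C1 nor C2 can be dropped.

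\subsection{The flip}
The cone considered in \cite[\S 9.1]{Boc} has generators $(0,0,1)$, $(1,0,2)$, $(1,1,2)$ and $(0,1,2)$. They satisfy $v_2+v_4=2v_1+v_3$, so the ring is not $\Q$-Gorenstein and $\NCCR$ is empty. In agreement with \cite{DITW}, the modification algebra found there is not an NCCR.

\section{Limits of the algorithm}

Three questions remain open here. First, the modules in $\MM$ are maximal among sums of rank 1 modules. If such a module does not give an NCCR, we do not decide whether it can be enlarged by summands of higher rank. Second, an empty list $\NCCR$ for a Gorenstein singularity says nothing about NCCRs that are not toric. Van den Bergh's conjecture that some NCCR always exists \cite[Conjecture 3.7]{VdB2} is therefore untouched. Third, we do not know whether the delay in Theorem \ref{fast} can be made polynomial in $V$.

\end{document}
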